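\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Intersective $S_n$ polynomials and trinomials]{Intersective $S_n$ polynomials and the trinomials $x^n-ax-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monic integer polynomial is called intersective when it has a zero modulo every positive integer but none in $\dQ$. Bubboloni and Sonn determined, up to an error of one, how few irreducible factors such a polynomial can have if its Galois group is $S_n$. Their main theorem provides infinitely many $S_n$-extensions of $\dQ$ in which each decomposition group is cyclic, or is the direct product of a cyclic group and an inertia group generated by a transposition. We prove this theorem in about a page, by showing that the splitting field of $x^n-ax-1$ has these properties for every integer $a>n$ prime to $n$. Apart from the basic properties of inertia groups, the only result used is Minkowski's theorem that $\dQ$ has no unramified extension.
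\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call a monic polynomial with integer coefficients \emph{intersective} if it has a zero in every $p$-adic field $\dQ_p$ but none in $\dQ$. For a finite noncyclic group $G$, write $r(G)$ for the least number of irreducible factors that such a polynomial can have when its Galois group is $G$. A criterion of Sonn turns the study of $r(G)$ into a problem about decomposition groups.

\begin{prop}[{\cite[Prop.~2.1]{so}}]\label{criterion}
For a finite Galois extension $K/\dQ$ with noncyclic group $G$, these two conditions are equivalent:
\begin{itemize}
\item[(1)] some intersective polynomial with $m$ irreducible factors has splitting field $K$;
\item[(2)] there are $m$ proper subgroups of $G$ whose conjugates cover $G$ and have trivial intersection, and each decomposition group of $K/\dQ$ lies in one of these conjugates.
\end{itemize}
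\end{prop}

Our terminology is that of \cite{bs}. A set of proper subgroups of $G$ whose conjugates cover $G$ is a \emph{basic set}. The least size of a basic set is denoted by $\gamma(G)$, and the least size of one whose conjugates also have trivial intersection by $s(G)$. The conjugates of one proper subgroup never cover a finite group, so Proposition \ref{criterion} gives
\begin{equation}\label{lower}
2\leq\gamma(G)\leq s(G)\leq r(G).
\end{equation}
An upper bound for $r(G)$ requires realizations of $G$ with small decomposition groups. A subgroup of $S_n$ is \emph{special metacyclic} if it is a direct product $C_{2m}\times C_2$ of cyclic groups, the second of which is generated by a transposition. Our purpose is to give a short proof of the main theorem of Bubboloni and Sonn \cite[Theorem A]{bs}, in the following explicit form.

\begin{thmA}
Let $n\geq 2$. There are infinitely many linearly disjoint Galois extensions of $\dQ$ with group $S_n$ in which every decomposition group is either cyclic or a special metacyclic group $\langle\sigma\rangle\times\langle\tau\rangle$, where the transposition $\tau$ generates the inertia group and $\sigma$ has even order and fixes both letters moved by $\tau$.

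Indeed, for every integer $a>n$ prime to $n$, the splitting field of $x^n-ax-1$ is such an extension, and it is unramified at the primes dividing $na$.
\end{thmA}

A basic set for $S_n$ is \emph{special} if each special metacyclic subgroup lies in a conjugate of one of its members. Let $\gamma'(S_n)$ be the least size of a special basic set, and let $P_2$ be the stabilizer of the set $\{1,2\}$. As in \cite{bs}, Theorem A has the following consequence.

\begin{corB}
For $n\geq3$ we have
\[
2\leq\gamma(S_n)=s(S_n)\leq r(S_n)\leq\gamma'(S_n)\leq\gamma(S_n)+1.
\]
If $P_2$ belongs to a basic set of size $\gamma(S_n)$, then $r(S_n)=\gamma'(S_n)=\gamma(S_n)$.
\end{corB}

The proof of Theorem A in \cite{bs} rests on Kedlaya's construction of polynomials with squarefree discriminant \cite{ke}, which uses Chebotarev's theorem and a squarefree sieve, and on Kondo's description of their splitting fields \cite{ko}. K\"onig, Rabayev and Sonn \cite{krs} later obtained inertia groups of order two for other groups by means of Hilbert's irreducibility theorem.

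The work closest to ours is older. Uchida \cite[Theorem 1]{u1} showed that the splitting field of $x^n-ax+b$ has ramification indices at most $2$ when $(n-1)a$ and $nb$ are coprime; Lemma \ref{roots}\,i) below is his computation. Uchida \cite{u2} and Yamamoto \cite{ya} then produced infinitely many $S_n$-extensions of this kind by further conditions on $a$ and $b$, and their fields could also be used for Theorem A. Osada \cite{os} observed that, once such a trinomial is known to be irreducible, Minkowski's theorem forces its group to be $S_n$. That $x^n-ax-1$ is irreducible for large $a$, because only one root lies in the unit disc, goes back to Perron \cite{pe}.

What we add is an arrangement of these ideas in which the auxiliary steps disappear. Since the roots of $x^n-ax-1$ are units, the arguments of Perron and Osada merge into a single one, which exhibits every transposition in the Galois group with no prior proof of irreducibility or transitivity. Since the prime factors of $a$ are unramified, the family is infinite for the same reason as in Euclid's proof that there are infinitely many primes. We compute no discriminant, and we use no sieve, no density theorem, no Hilbert irreducibility and no factorization patterns at auxiliary primes. The passage from inertia groups to decomposition groups is essentially that of \cite{bs}, without the appeal to tameness.

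Section \ref{sec:main} proves Theorem A and Corollary B. Section \ref{sec:odd} recovers the equality $r(S_n)=s(S_n)$ for odd $n$, also due to \cite{bs}. We do not address the question raised there of whether all decomposition groups can be made cyclic; Kim and K\"onig \cite{kk} have answered it positively for $n\leq 10$.

\section{Intersective $S_n$ polynomials from trinomials}\label{sec:main}

Let $K/\dQ$ be a finite Galois extension with group $G$, and let $\fp$ be a finite prime of $K$. The decomposition group $D(\fp)$ is the stabilizer of $\fp$ in $G$. The inertia group $I(\fp)$ consists of those $\rho\in G$ with $\rho(y)\equiv y\pmod{\fp}$ for all integers $y$ of $K$. It is normal in $D(\fp)$, with cyclic quotient, and a subfield of $K$ is unramified at a rational prime $p$ exactly when it is fixed by $I(\fp)$ for all $\fp\mid p$ \cite[Ch.~I, \S9]{ne}. We need one more textbook fact \cite[Ch.~III, \S2]{ne}.

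\begin{thm}[Minkowski]\label{minkowski}
A number field in which no finite prime ramifies is equal to $\dQ$.
\end{thm}

Fix $n\geq2$ and an integer $a>n$ prime to $n$. Write
\[
f(x)=x^n-ax-1=(x-\alpha_1)\cdots(x-\alpha_n),\qquad K=\dQ(\alpha_1,\dots,\alpha_n)\subset\dC.
\]
The $\alpha_i$ are algebraic integers with product $\pm1$, so they are units.

\begin{lem}\label{roots}
\begin{itemize}
\item[i)] Let $\fp$ be a prime of $K$ above $p$. Then $\alpha_i\equiv\alpha_j\pmod{\fp}$ for at most one pair $i<j$, and for no pair if $p\mid na$. In particular, the $\alpha_i$ are distinct.
\item[ii)] At most one of the $\alpha_i$ satisfies $|\alpha_i|\leq1$.
\end{itemize}
\end{lem}

\begin{proof}
i) Work modulo $\fp$. A root of $f$ of multiplicity $m$ is a root of multiplicity at least $m-1$ of
\[
xf'(x)-nf(x)=(n-1)ax+n.
\]
This polynomial has degree at most one, and it is nonzero modulo $\fp$ because its coefficients are coprime. So $f$ has at most one multiple root, and such a root is double. If $p\mid na$, one of the two coefficients vanishes, so the only possible multiple root is $0$; but $f(0)=-1$.

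ii) If $\alpha\neq\beta$ were two such roots, we would have
\[
a=\frac{\alpha^n-\beta^n}{\alpha-\beta}=\bigl|\alpha^{n-1}+\alpha^{n-2}\beta+\dots+\beta^{n-1}\bigr|\leq n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
View $G=\mathrm{Gal}(K/\dQ)$ as a subgroup of $S_n$ through its action on the roots. An element of $I(\fp)$ sends each root to a root congruent to it modulo $\fp$. By Lemma \ref{roots}\,i), every inertia group is therefore trivial or generated by a transposition, and the primes dividing $na$ are unramified.

\smallskip
\emph{The Galois group.} Write $i\sim j$ if $i=j$ or $(i\ j)\in G$. This is an equivalence relation, since $(i\ k)=(i\ j)(j\ k)(i\ j)$ for distinct $i,j,k$. Let $X$ be a class. Each transposition in $G$ maps $X$ to itself, so every inertia group fixes the unit $\prod_{i\in X}\alpha_i$. By Theorem \ref{minkowski} this unit is rational, hence equal to $\pm1$. Thus $|\alpha_i|\leq1$ for some $i\in X$. By Lemma \ref{roots}\,ii) there is only one class. So $G$ contains every transposition, and $G=S_n$.

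\smallskip
\emph{The decomposition groups.} If $I(\fp)$ is trivial, then $D(\fp)$ is cyclic. Otherwise $I(\fp)$ is generated by a transposition $\tau=(i\ j)$, and $D(\fp)$, which normalizes $I(\fp)$, preserves $\{i,j\}$. Choose $\sigma\in D(\fp)$ whose image generates $D(\fp)/I(\fp)$. Replacing $\sigma$ by $\sigma\tau$ if necessary, we may assume that $\sigma$ fixes $i$ and $j$. Then $D(\fp)=\langle\sigma\rangle\times\langle\tau\rangle$. This group is cyclic if $\sigma$ has odd order, and is special metacyclic of the required form if $\sigma$ has even order.

\smallskip
\emph{Infinitely many fields.} Let $L$ be the compositum of the finitely many fields already constructed, and let $q>n$ be a prime exceeding all primes ramified in $L$. Take for $a$ the product of the primes $p\leq q$ not dividing $n$. Then $a>n$ is prime to $n$, and every prime $p\leq q$ divides $na$, so is unramified in $K$. Hence no prime ramifies in $K\cap L$, and $K\cap L=\dQ$ by Theorem \ref{minkowski}. As $K/\dQ$ is Galois, $K$ and $L$ are linearly disjoint.
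\end{proof}

\begin{proof}[Proof of Corollary B]
A special metacyclic subgroup centralizes a transposition, so it lies in a conjugate of $P_2$. Adjoining $P_2$ to a basic set therefore makes it special. This gives $\gamma'(S_n)\leq\gamma(S_n)+1$, and $\gamma'(S_n)=\gamma(S_n)$ if $P_2$ belongs to a basic set of size $\gamma(S_n)$. In view of \eqref{lower}, it remains to show that $s(S_n)=\gamma(S_n)$ and $r(S_n)\leq\gamma'(S_n)$.

Suppose $n\neq4$. The conjugates of the members of a basic set intersect in a normal subgroup. If it were nontrivial it would contain $A_n$, and every member would equal $A_n$, which is impossible. So $s(S_n)=\gamma(S_n)$. Moreover, for a field given by Theorem A, every special basic set satisfies condition (2) of Proposition \ref{criterion}. Hence $r(S_n)\leq\gamma'(S_n)$.

For $n=4$, take a point stabilizer together with the dihedral group of order $8$ containing $P_2$. These two subgroups form a special basic set whose conjugates have trivial intersection. The same argument gives $r(S_4)\leq2$, so all four numbers equal $2$.
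\end{proof}

\section{Odd degrees}\label{sec:odd}

The equivalence relation used in the proof of Theorem A also gives a direct proof of \cite[Proposition 5.1]{bs} in the form needed for $r(S_n)$.

\begin{prop}\label{odd}
If $n\geq3$ is odd, then $r(S_n)=\gamma'(S_n)=s(S_n)=\gamma(S_n)$.
\end{prop}

\begin{proof}
Take a basic set of size $\gamma(S_n)$. After conjugation, one of its members $H$ contains $g=(1\ 2)(3\ \cdots\ n)$, and hence contains $g^{n-2}=(1\ 2)$. It suffices to show that $H\leq P_2$, for then we may replace $H$ by $P_2$ and apply Corollary B.

If $H\not\leq P_2$, then $H$ is transitive. Write $i\sim j$ if $i=j$ or $(i\ j)\in H$. The group $H$ permutes the classes transitively, so their common size divides $n$ and is odd. The class containing $1$ and $2$ therefore contains a third letter. This class is preserved by $g$, so it contains all the letters. Thus $H=S_n$, a contradiction.
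\end{proof}

\end{document}
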